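\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\Lop}{\mathcal L}
\newcommand{\M}{\mathcal M_1}

\title{A short proof of the square root law for total population in a
logistic model with nonlocal dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Li and Zhou proved that, in a logistic model with nonlocal dispersal at
rate $d\ge1$ and one unit of resources,
$$
C_0\sqrt d\le \textrm{supremum of total population}\le C_1\sqrt d,
$$
and they characterized the resource distributions that reach this order. We
give short, self-contained proofs of both results. They rest on one identity:
the net growth where the population is below the carrying capacity equals the
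net loss where it is above. Each bound then takes a few lines. The same
argument also identifies the supremum up to a bounded error.
\end{abstract}

{\bf Keywords} total population, nonlocal dispersal, heterogeneity

\smallskip
{\bf MSC (2010)}: 35K57, 92D25, 45K05

\section{Introduction}

A species that moves through an uneven habitat can reach a total size quite
different from the one that the resources would support without movement.
{\it How large can this size be when only the total amount of resources is
prescribed?}

The question was first studied for the model with random diffusion
\begin{equation}\label{local}
\begin{cases}
u_t=d\Delta u+u[m(x)-u] & x\in\Omega,\ t>0,\\
\partial u/\partial\nu=0 & x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
Here $u$ is the population density, $d>0$ is the dispersal rate, and the
habitat $\Omega\subset\mathbb R^n$, $n\ge1$, is a bounded domain, that is, a
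bounded connected open set. The resources are described by a function $m$ with

\medskip
\noindent\textbf{(M)}\quad $m\in L^\infty(\Omega)$, $m\ge0$, and $m$ is not
constant.

\medskip
\noindent We write
$$
\M=\Big\{m \ \Big|\ m \textrm{ satisfies \textbf{(M)}},\ \int_\Omega m\,dx=1\Big\}.
$$
Lou \cite{Lou} observed that the total equilibrium population of (\ref{local})
always exceeds $\int_\Omega m\,dx$. Its supremum over $d>0$ and $m\in\M$ is $3$
on an interval, as conjectured by Ni and proved by Bai, He and Li \cite{BHL}.
Inoue and Kuto \cite{IK} showed that it is infinite on balls in higher
dimensions. For the optimal distributions at a fixed rate $d$, see
\cite{MNP,NY}.

This paper concerns the nonlocal counterpart
\begin{equation}\label{main}
u_t=d\Lop u+u[m(x)-u],\qquad x\in\Omega,\ t>0,
\end{equation}
where
$$
\Lop u=\K u-au,\qquad \K u(x)=\int_\Omega k(x,y)u(y)\,dy,\qquad
a(x)=\int_\Omega k(y,x)\,dy .
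$$
Background on such operators can be found in \cite{AMRT}. Throughout, the kernel
satisfies

\medskip
\noindent\textbf{(K)}\quad $k\in C(\mathbb R^n\times\mathbb R^n)$, $k\ge0$,
$k(x,x)>0$, $k(x,y)=k(y,x)$, and $\int_{\mathbb R^n}k(x,y)\,dy=1$.

\medskip
\noindent Thus $a=\K1$ is continuous on $\bar\Omega$ and $0<a\le1$ there. We set
$$
a_0=\min_{\bar\Omega}a,\qquad a_1=\max_{\bar\Omega}a,\qquad
\kappa=\max_{x,y\in\bar\Omega}\frac{k(x,y)}{a(x)} .
$$

Theorems \ref{thm-exist}--\ref{thm-char} below are due to Bai, Li and Zhou
\cite{BLZ}; our contribution is their proofs and the explicit constants. The
first two already appear in the preprint of Bai and Li \cite{BL}, and
\cite{BLS} surveys related results. We begin with the steady state.

\begin{thm}\label{thm-exist}
Let $d>0$ and $m\in L^\infty(\Omega)$. Then (\ref{main}) has a positive steady
state in $L^\infty(\Omega)$ if and only if
$$
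\mu_0:=\sup_{0\ne\psi\in L^2(\Omega)}
\frac{\int_\Omega(d\psi\Lop\psi+m\psi^2)\,dx}{\int_\Omega\psi^2\,dx}>0,
$$
and there is at most one. If $m\in\M$, this steady state $\theta_{d,m}$ exists
for every $d>0$, and $\int_\Omega\theta_{d,m}\,dx\ge1$.
\end{thm}

The main theorem gives the order of the largest total population.

\begin{thm}\label{thm-main}
For every $d\ge1$,
$$
C_0\sqrt d\le\sup\Big\{\int_\Omega\theta_{d,m}\,dx\ \Big|\ m\in\M\Big\}
\le C_1\sqrt d,
$$
where $C_0=\frac12\sqrt{a_0/\kappa}$ and $C_1=1+\sqrt{|\Omega|}$.
\end{thm}

The next theorem says which distributions reach this order.

\begin{thm}\label{thm-char}
Let $\mathcal S\subset(0,\infty)\times\M$. There is $C>0$ such that
$\int_\Omega\theta_{d,m}\,dx\ge C\sqrt d$ for all $(d,m)\in\mathcal S$ if and
only if

\medskip
\noindent\textup{\textbf{(A)}}\quad there are $\varepsilon_0,D>0$ such that
$$
\int_{\{m>(1+\varepsilon_0)da\}}m\,dx\ge\varepsilon_0
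\qquad\textrm{whenever }(d,m)\in\mathcal S\textrm{ and }d>D.
$$
\end{thm}

The only earlier proof of Theorem \ref{thm-main} that we know is the one in
\cite{BL,BLZ}. Its upper bound uses two level sets $\{\theta_{d,m}>K_id\}$. A
bound of order $d$ is proved first, then used to estimate the measure of the
second set, and then improved to order $\sqrt d$. Its lower bound uses the upper
bound, a Taylor expansion of the root formula for $\theta_{d,m}$, and a limit
$d\to\infty$. Theorem \ref{thm-char} requires two further decompositions of
$\Omega$ in \cite{BLZ}.

We divide $\Omega$ just once, by the sign of $\theta_{d,m}-m$. Dispersal
conserves mass, so the integrals of the reaction term over the two parts cancel;
this is identity (\ref{balance}). Both bounds follow from pointwise estimates of
its two sides. They are independent of each other, hold at each fixed $d$, and
need no preliminary bound, expansion or limit. The resources enter the lower
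bound through the single number
\begin{equation}\label{Q}
Q=Q(d,m)=\int_\Omega a\,(m-da)_+\,dx,\qquad s_+:=\max\{s,0\},
\end{equation}
which also accounts for condition \textbf{(A)}.

Several ingredients come from \cite{BL,BLZ}: the use of concentrated resources,
the cancellation of $\Lop\theta_{d,m}$ between a set and its complement, and the
view of the equation as a quadratic for $\theta_{d,m}(x)$. The inequality
$\theta_{d,m}\ge m-da$, a version of (\ref{root}), and the integral of $a(m-da)$
over a set where $m$ is large all occur in \cite[Section 4]{BLZ}. The
simplification comes from the choice of the set.

As a by-product we obtain the sharp constant, which is not determined in
\cite{BL,BLZ}. This result is not needed for the other three theorems.

\begin{thm}\label{thm-sharp}
There is $C>0$, depending only on $\Omega$ and $k$, such that for all $d\ge1$,
\begin{equation}\label{sharp1}
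\sqrt{a_1|\Omega|d}-C\le\sup\Big\{\int_\Omega\theta_{d,m}\,dx\ \Big|\ m\in\M\Big\}
\le\sqrt{a_1|\Omega|d}+1,
\end{equation}
and, for all $m\in\M$,
\begin{equation}\label{sharp2}
\Big|\frac1{\sqrt d}\int_\Omega\theta_{d,m}\,dx-\sqrt{|\Omega|\,Q(d,m)}\Big|
\le Cd^{-1/8}.
\end{equation}
\end{thm}

Section 2 proves Theorem \ref{thm-exist}, so that nothing has to be quoted from
\cite{BLZ}. Section 3 contains the whole proof of Theorem \ref{thm-main}.
Theorems \ref{thm-char} and \ref{thm-sharp} are proved in Section 4. Pointwise
statements about $L^\infty$ functions are meant almost everywhere.

\section{Existence and uniqueness of positive steady state}

The steady state equation can be written as
\begin{equation}\label{quad}
\theta\,(\theta+da-m)=d\,\K\theta .
\end{equation}
We use classical tools: monotone iteration \cite{Sat}, a Picone-type inequality,
and cross-multiplication for uniqueness. The case $\psi=1$ of (\ref{picone})
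below is Lou's device of dividing the equation by the solution \cite{Lou}, used
for (\ref{main}) in \cite{BL}.

\begin{proof}[Proof of Theorem \ref{thm-exist}]
If a positive steady state $\theta$ exists, then $\psi=\theta$ gives the
numerator $\int_\Omega\theta^3dx>0$, so $\mu_0>0$.

Conversely, let $\mu_0>0$. Put $v_0=1+\|m\|_{L^\infty}$ and let $v_j$, $j\ge1$,
be the positive root of
$$
v_j\,(v_j+da-m)=d\,\K v_{j-1}.
$$
Since $\K v\ge a_0\operatorname{ess\,inf}v$ for $v\geq0$, each $v_j$ lies between
two positive constants. The root increases with the right-hand side, and
$v_0(v_0+da-m)\ge d\,\K v_0$. Hence $v_0\ge v_1\ge v_2\ge\cdots$, and the limit
$\theta\ge0$ solves (\ref{quad}) by dominated convergence. Moreover
$v_j(v_j+da-m)\ge d\,\K v_j$. Multiplying this by $\psi^2/v_j$, with
$\psi\in L^2(\Omega)$, we get
\begin{equation}\label{picone}
\begin{split}
\int_\Omega v_j\psi^2dx
&\ge\int_\Omega(m-da)\psi^2dx
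+d\int_\Omega\int_\Omega k(x,y)\frac{v_j(y)}{v_j(x)}\psi^2(x)\,dy\,dx\\
&\ge\int_\Omega(d\psi\Lop\psi+m\psi^2)\,dx .
\end{split}
\end{equation}
The last step uses the symmetry of $k$ and
$t\psi^2(x)+t^{-1}\psi^2(y)\ge2\psi(x)\psi(y)$ for $t>0$. Letting $j\to\infty$
shows that $\theta\not\equiv0$. If $m\in\M$, the choice $\psi=1$ shows both that
$\mu_0>0$ and that $\int_\Omega\theta\,dx\ge1$.

To see that $\theta>0$, let $Z$ be the zero set in $\Omega$ of the continuous
function $\K\theta$. If $x_0\in Z$, then $k(x_0,x_0)>0$ forces $\theta=0$ near
$x_0$, and so $\K\theta=0$ near $x_0$ by (\ref{quad}). Thus $Z$ is open and closed
in $\Omega$. As $\int_\Omega\K\theta\,dx=\int_\Omega a\theta\,dx>0$, the set $Z$
is empty, and (\ref{quad}) gives $\theta>0$.

Finally, let $u,v\in L^\infty(\Omega)$ be positive solutions of (\ref{quad}).
Then $uv(u-v)=d(v\K u-u\K v)$. Integrate this over $A=\{u>v\}$. The contribution
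of $A\times A$ vanishes by symmetry, so
$$
\int_Auv(u-v)\,dx
=d\int_A\int_{\Omega\setminus A}k(x,y)\big[v(x)u(y)-u(x)v(y)\big]\,dy\,dx\le0 .
$$
Hence $|A|=0$. Exchanging $u$ and $v$ gives $u=v$.
\end{proof}

\section{Estimates for the supremum of total population}

In this section we prove Theorem \ref{thm-main}. Fix $d>0$ and $m\in\M$, and
write $\theta=\theta_{d,m}$ and $P=\int_\Omega\theta\,dx\ge1$. The equation is
\begin{equation}\label{ss}
\theta(m-\theta)=da\theta-d\,\K\theta .
\end{equation}
Its right-hand side has integral zero by Fubini's theorem. Therefore
\begin{equation}\label{balance}
F:=\int_\Omega\theta\,(m-\theta)_+\,dx=\int_\Omega\theta\,(\theta-m)_+\,dx .
\end{equation}
Biologically, $F$ is the net flow of individuals from sources to sinks. Since
$\theta>0$ and $\K\theta\geq0$, (\ref{ss}) also gives
\begin{equation}\label{gap}
m-\theta\le da .
\end{equation}

\subsection{Upper bound}

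By (\ref{gap}), $\theta(m-\theta)_+\le m\,da$. Hence
\begin{equation}\label{Fd}
F\le a_1d .
\end{equation}
Next, $\theta\le m+(\theta-m)_+$ and $(\theta-m)_+^2\le\theta(\theta-m)_+$. So the
Cauchy--Schwarz inequality and (\ref{balance}) give
\begin{equation}\label{upper}
P\le1+\sqrt{|\Omega|F}\le1+\sqrt{a_1|\Omega|d}.
\end{equation}
For $d\ge1$ this is at most $C_1\sqrt d$, which is the upper bound. \qed

\subsection{Lower bound}

Recall the definition (\ref{Q}) of $Q$.

\begin{lem}\label{lem}
If $\K\theta\le\lambda a$ in $\Omega$ for a constant $\lambda>0$, then
$dQ\le\lambda(P+1)$.
\end{lem}

\begin{proof}
Where $\theta>m$, (\ref{ss}) gives $a\theta<\K\theta$, so $\theta<\lambda$. The
second integral in (\ref{balance}) therefore satisfies $F\le\lambda P$. Where
$m>da$, (\ref{ss}) and (\ref{gap}) give
$$
\theta(m-\theta)\ge da(m-da)-\lambda\,da\ge da(m-da)-\lambda m .
$$
Integrating over $\{m>da\}$, we see that the first integral in (\ref{balance})
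satisfies $F\ge dQ-\lambda$.
\end{proof}

By the definition of $\kappa$ we may take $\lambda=\kappa P$. Since $P\ge1$,
\begin{equation}\label{lower}
dQ\le2\kappa P^2 .
\end{equation}
Now choose $m=|E|^{-1}\chi_E\in\M$, where $E\subset\Omega$ is any measurable set
with $0<|E|<\min\{|\Omega|,1/(2d)\}$. Then $m-da\ge m/2$ on $E$, so
$Q\ge a_0/2$, and (\ref{lower}) gives $P\ge C_0\sqrt d$. This completes the proof
of Theorem \ref{thm-main}. \qed

\section{Optimal characterization of total population}

We keep the notation of Section 3 and put $q=(m-da)_+$, so that
$Q=\int_\Omega aq\,dx$.

\subsection{Proof of Theorem \ref{thm-char}}

We first bound $P$ from above in terms of $Q$. The two factors on the left of
(\ref{quad}) are positive, and the smaller one is $\theta-q$. Hence
\begin{equation}\label{root}
0<\theta-q\le\sqrt{d\,\K\theta}\le\sqrt{d\kappa P}.
\end{equation}
Since $(m-\theta)_+\le\min\{da,m\}$ by (\ref{gap}), it follows that
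$$
\theta(m-\theta)_+=q(m-\theta)_++(\theta-q)(m-\theta)_+
\le daq+m\sqrt{d\kappa P}.
$$
Thus $F\le dQ+\sqrt{d\kappa P}$. Insert this into the first inequality of
(\ref{upper}) and use $P\le C_1\sqrt d$. We obtain
\begin{equation}\label{upperQ}
\frac P{\sqrt d}\le\sqrt{|\Omega|Q}+C_2d^{-1/8}\qquad\textrm{for }d\ge1,
\end{equation}
where $C_2=1+|\Omega|^{1/2}(\kappa C_1)^{1/4}$.

It remains to compare $Q$ with the integral in \textbf{(A)}. For
$\varepsilon>0$ let $G_\varepsilon=\{m>(1+\varepsilon)da\}$. We have
$\frac{\varepsilon}{1+\varepsilon}m\le q\le m$ on $G_\varepsilon$, and
$q\le\varepsilon m$ elsewhere. Therefore
\begin{equation}\label{compare}
\frac{a_0\varepsilon}{1+\varepsilon}\int_{G_\varepsilon}m\,dx\le Q
\le\varepsilon+\int_{G_\varepsilon}m\,dx .
\end{equation}

Assume \textbf{(A)} and let $(d,m)\in\mathcal S$. If $d>D$, then (\ref{lower})
and (\ref{compare}) give $P^2/d\ge a_0\varepsilon_0^2/(2\kappa(1+\varepsilon_0))$.
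If $d\le D$, then $P^2/d\ge1/D$. So $P/\sqrt d$ has a positive lower bound on
$\mathcal S$.

Conversely, assume $P\ge C\sqrt d$ on $\mathcal S$. Choose $D\ge1$ with
$C_2D^{-1/8}\le C/2$, and put $\varepsilon_0=C^2/(8|\Omega|)$. For
$(d,m)\in\mathcal S$ with $d>D$, (\ref{upperQ}) gives $Q\ge2\varepsilon_0$. Then
(\ref{compare}) gives $\int_{G_{\varepsilon_0}}m\,dx\ge\varepsilon_0$, which is
\textbf{(A)}. \qed

\subsection{Applications}

The sharp constant comes from a better choice of $\lambda$ in Lemma \ref{lem}.
Here we use one standard result: if $T$ is a compact operator on a Banach space,
then $I-T$ has closed range \cite[Theorem 6.6]{Bre}.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Write $\bar u$ for the mean of $u$ over $\Omega$. We claim that there is
$\gamma>0$, depending only on $\Omega$ and $k$, with
\begin{equation}\label{poincare}
\|u-\bar u\|_{L^1}\le\gamma\|\Lop u\|_{L^1}\qquad\textrm{for all }u\in L^1(\Omega).
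\end{equation}
Indeed, $\K$ is compact on $L^1(\Omega)$ by the Arzel\`a--Ascoli theorem, so
$\Lop=-a(I-a^{-1}\K)$ has closed range. If $\Lop u=0$, then $u=\K u/a$ is
continuous on $\bar\Omega$ and
$$
\int_\Omega\int_\Omega k(x,y)\big(u(x)-u(y)\big)^2dy\,dx
=-2\int_\Omega u\Lop u\,dx=0 .
$$
So $u$ is locally constant, hence constant. As $\Lop1=0$, the operator $\Lop$
maps the functions of mean zero bijectively onto its range, and the open mapping
theorem gives (\ref{poincare}).

By (\ref{ss}), (\ref{balance}) and (\ref{Fd}),
$\|\Lop\theta\|_{L^1}=2F/d\le2$. Hence
$$
\K\theta=a\bar\theta+\K(\theta-\bar\theta)
\le\Big(\frac P{|\Omega|}+2\gamma\kappa\Big)a .
$$
With $C_3=1+2\gamma\kappa|\Omega|$, Lemma \ref{lem} now yields
$|\Omega|dQ\le(P+C_3)^2$, that is,
\begin{equation}\label{lowerQ}
P\ge\sqrt{|\Omega|dQ}-C_3 .
\end{equation}
Together with (\ref{upperQ}), this proves (\ref{sharp2}).

The upper bound in (\ref{sharp1}) is (\ref{upper}). For the lower bound, let
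$0<\delta<a_1$ and take $m=|E|^{-1}\chi_E$ with
$E\subset\{x\in\Omega\mid a(x)>a_1-\delta\}$ and
$0<|E|<\min\{|\Omega|,\delta/d\}$. Then $Q\ge(a_1-\delta)(1-\delta)$. Apply
(\ref{lowerQ}) and let $\delta\to0$.
\end{proof}

\noindent\textbf{Example.} Fix $x_0\in\Omega$ and $\alpha>0$. For large $d$, let
$m_d$ equal $\alpha d$ on the ball of measure $1/(\alpha d)$ centered at $x_0$,
and $0$ elsewhere. Then $Q(d,m_d)\to a(x_0)(1-a(x_0)/\alpha)_+$, so
(\ref{sharp2}) gives
$$
\lim_{d\to\infty}\frac1{\sqrt d}\int_\Omega\theta_{d,m_d}\,dx
=\sqrt{|\Omega|\,a(x_0)\Big(1-\frac{a(x_0)}{\alpha}\Big)_+}\ .
$$
The order $\sqrt d$ is reached exactly when $\alpha>a(x_0)$. This is the
threshold behind the examples in \cite[Section 4.2]{BLZ}, now with the value of
the limit.

\end{document}
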